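\documentclass[10pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breakable]{tcolorbox}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtcolorbox{resultbox}{breakable,colback=white,colframe=black!30}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Hg}{\mathcal{H}_{\mathrm{grav}}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Msq}{\mathsf{M}^{2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Imag}{Im}

\title{The Graviton as a Nambu--Goldstone Boson\\in Maximally Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

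\begin{document}
\maketitle

\begin{abstract}
We prove a Goldstone theorem for the gravitational $1$-form symmetry on Minkowski, de Sitter and anti-de Sitter spacetime, in every dimension $n\ge4$ and for every value of the cosmological constant. Linearized gravity has an exact $1$-form shift symmetry on each of these backgrounds, and the corresponding flux has a non-zero commutator with a linked curvature flux. We show that this commutator forces a massless graviton in any unitary quantum field theory with a Bisognano--Wichmann vacuum, with no assumption about a Lagrangian. The Hilbert space contains an invariant subspace on which the linearized Einstein equations hold, and this subspace accounts for the whole commutator. One conserved current suffices. When the current is not conserved, we bound the mass of the would-be graviton in terms of its divergence.
\end{abstract}

\tableofcontents

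\section{Introduction}

Higher-form symmetries~\cite{GKSW} act on extended operators, and one of their main uses is to explain why certain particles are massless. The model is Maxwell theory, which has two closed forms, the field strength and its dual. The flux of the first through a disc is the exponent of a Wilson loop. The flux of the second generates the electric $1$-form symmetry. These fluxes fail to commute when the boundaries of their surfaces are linked, which expresses both the spontaneous breaking of the symmetry and its mixed anomaly with the magnetic one. In Minkowski spacetime, this structure forces a massless particle whatever the dynamics may be~\cite{HofmanIqbal,Lake,BCRV,BCM2}.

\medskip

Linearized gravity in flat space has a similar structure. Benedetti, Casini and Mag\'an computed its flux commutators~\cite{BCM1}, and Hull, Hutt and Lindstr\"om analyzed its shift symmetries~\cite{HHL}. Hinterbichler, Hofman, Joyce and Mathys showed that a mixed anomaly between two curvature-like currents produces a pole at $p^{2}=0$~\cite{HHJM}. Their result is the closest predecessor of ours. It has recently been connected with soft theorems, also in flat space~\cite{EGJY}.

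For a non-zero cosmological constant $\Lambda$, Kido~\cite{Kido} studied shifts of the linearized vielbein in the MacDowell--Mansouri formulation~\cite{MM,Wise}. He obtained a classical symmetry that holds approximately for small $\Lambda$, and left the quantum theory open. Exactly conserved gravitational charges with $\Lambda\neq0$ are well known~\cite{AD,Aros,HLH,AT}, and a consequence of a broken $1$-form symmetry for gauge theory in anti-de Sitter space is discussed in~\cite{Ankur}. To our knowledge, however, there is no Goldstone theorem for the graviton with $\Lambda\ne0$. The flat-space argument does not carry over directly. De Sitter space has compact slices and no positive conserved energy, while in anti-de Sitter space even the graviton has an energy gap.

\medskip

This paper proves such a theorem (Theorem~\ref{thm:main}). We consider a quantum field theory on a fixed maximally symmetric background. It is assumed to contain a closed $2$-form $F$ with values in the isometry algebra; for example, $F$ may be any tensor with the symmetries of the Riemann tensor that obeys the Bianchi identity. Suppose that the flux of one conserved current $J$ has a non-zero vacuum commutator with a linked flux of $F$. We show that the theory then contains an exactly massless graviton, and that gravitons account for the entire commutator.

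Compared with~\cite{HHJM}, the theorem allows arbitrary $\Lambda$, and it requires a single electric current with no prescribed transformation law. It also has a quantitative form for approximate symmetries. Compared with~\cite{Kido}, it involves no expansion in $\Lambda$ and applies to interacting quantum theories.

The proof replaces momentum space by two known ideas. One is the homotopy behind Wigner's lemma in Lie algebra cohomology~\cite{BW}, which identifies the only mass that can contribute. The other is modular localization~\cite{BGL}, which allows us to project on a range of masses without losing locality. Two further steps identify the spin and yield the Einstein equations.

Section~\ref{sec:classical} puts the classical shift symmetry in a form that is exact for all $\Lambda$. Its ingredients are known, and it serves to motivate our hypotheses. Section~\ref{sec:prep} prepares two geometric identities. Section~\ref{sec:quantum} contains the Goldstone theorem.

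\section{$1$-form symmetry of linearized gravity with arbitrary cosmological constant}
\label{sec:classical}

Let $M$ be Minkowski space, de Sitter space, or the universal cover of anti-de Sitter space, of dimension $n\ge4$ and signature $(-,+,\dots,+)$. Its sectional curvature is $K=2\Lambda/((n-1)(n-2))$. We write $e^{a}$ for the background vielbein, $d_{\omega}$ for the background exterior covariant derivative, and $\g$ for the Lie algebra of Killing vectors. Since $M$ is homotopic to a point or to $S^{n-1}$, its de Rham cohomology vanishes in degrees $1,\dots,n-2$.

A Killing vector $\xi$ is determined by the value of $(v^{a},w^{ab})=(\xi^{a},\nabla^{b}\xi^{a})$ at any one point. A $\g$-valued form therefore has two descriptions. It is a list of ordinary forms $A^{I}$, its components in a fixed basis $\xi_{I}$ of $\g$. It is also a pair $(v^{a},w^{ab})$ of tensor-valued forms, which we call its translation and rotation parts. By the identity $\nabla_{c}\nabla_{a}\xi_{b}=-K(g_{ca}\xi_{b}-g_{cb}\xi_{a})$, the ordinary derivative $dA^{I}$ of the first description becomes
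\begin{equation}
\label{eq:d}
d(v,w)=\bigl(d_{\omega}v^{a}-e_{b}\wedge w^{ab},\ \ d_{\omega}w^{ab}-K(e^{a}\wedge v^{b}-e^{b}\wedge v^{a})\bigr)
\end{equation}
in the second. This is the covariant derivative of the flat background Cartan connection; see~\cite{Wise,Khavkine}.

\subsection{Palatini action functional}

Perturb the vielbein by $\sqrt{G_{\rm N}}\,\varepsilon$ and the spin connection by $\sqrt{G_{\rm N}}\,\varpi$, and put $A=(\varepsilon,\varpi)$. The linearized Cartan curvature is $F=dA=(T^{a},R^{ab})$, and gauge transformations add exact forms to $A$. Define $E_{a_{1}\dots a_{k}}=\iota_{a_{k}}\cdots\iota_{a_{1}}\mathrm{vol}$, where $\iota_{a}$ is contraction with the frame. Up to normalization, the linearized variation of the Palatini action with cosmological term is
\begin{equation}
\label{eq:var}
\int\bigl(\delta\varepsilon^{a}\wedge R^{bc}+\delta\varpi^{bc}\wedge T^{a}\bigr)\wedge E_{abc}
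=\int\delta A^{I}\wedge F^{J}\wedge\sigma_{IJ}.
\end{equation}
Here $\sigma_{IJ}=\sigma(\xi_{I},\xi_{J})$ are the $(n-3)$-forms defined by
\begin{equation}
\sigma(\xi,\xi')=(v^{a}w'^{bc}+v'^{a}w^{bc})E_{abc}.
\end{equation}
The field equations $F^{J}\wedge\sigma_{IJ}=0$ state that the linearized torsion and the Ricci contraction of $R^{ab}$ vanish. These are the linearized Einstein equations.

\begin{lem}
There are $(n-4)$-forms $\tau_{IJ}=\tau_{JI}$ with $d\tau_{IJ}=\sigma_{IJ}$. For $K\ne0$, one choice is
\begin{equation}
\label{eq:tau}
\tau(\xi,\xi')=-\frac{w^{ab}w'^{cd}E_{abcd}}{2(n-3)K}.
\end{equation}
\end{lem}

\begin{proof}
By polarization we may take $\xi'=\xi$. The right side of \eqref{eq:d} vanishes for a Killing vector, so
\[
d(v^{a}w^{bc}E_{abc})=w^{a}{}_{d}\,w^{bc}\,e^{d}\wedge E_{abc}+2Kv^{a}v^{c}\,e^{b}\wedge E_{abc}.
\]
The last term vanishes by antisymmetry. For the first, use $e^{d}\wedge E_{abc}=\delta^{d}_{a}E_{bc}+\delta^{d}_{b}E_{ca}+\delta^{d}_{c}E_{ab}$. It vanishes because $w$ is traceless and $w^{a}{}_{b}w^{bc}$ is symmetric. Hence $\sigma$ is closed, and therefore exact. Finally, $e^{a}\wedge E_{abcd}=-(n-3)E_{bcd}$ gives $d(w^{ab}w^{cd}E_{abcd})=-2(n-3)K\sigma(\xi,\xi)$.
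\end{proof}

Consequently \eqref{eq:var} is the variation of
\begin{equation}
\label{eq:action}
S[A]=\frac12\int F^{I}\wedge F^{J}\wedge\tau_{IJ}.
\end{equation}
For $n=4$ and the choice \eqref{eq:tau}, this is the linearized MacDowell--Mansouri action.

\subsection{Shift symmetry and Noether current}

The integrand of \eqref{eq:action} depends on $A$ only through $dA$. This gives the following statement at once.

\begin{resultbox}
\begin{prp}[Exact shift symmetry]
\label{prp:shift}
For every $\Lambda$, the action \eqref{eq:action} on an open set $O\subset M$ is invariant under $A\mapsto A+\alpha$ whenever $\alpha$ is closed for the differential \eqref{eq:d}. Modulo gauge transformations, these shifts form $H^{1}(O)\otimes\g$. The gauge-invariant currents
\[
J_{\xi}=\xi^{I}F^{J}\wedge\tau_{IJ},\qquad \xi=\xi^{I}\xi_{I}\in\g,
\]
satisfy $dJ_{\xi}=\xi^{I}F^{J}\wedge\sigma_{IJ}$, which vanishes on shell.
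\end{prp}
\end{resultbox}

A typical shift is $\alpha=\phi\,(\xi^{a},\nabla^{b}\xi^{a})$, with $\phi$ an ordinary closed $1$-form. For $K=0$ and a translation $\xi$, this is the vielbein shift of~\cite{Kido}. For $K\neq0$, the spin connection must shift as well. The breaking found in~\cite{Kido} comes from omitting this part and from imposing closedness without the background connection. The $J_{\xi}$ are curvature representatives of the Abbott--Deser charges~\cite{AD}, of the kind studied in~\cite{Penrose,Aros,HLH,AT}.

\section{Preparation: Cartan curvature and the Casimir operator}
\label{sec:prep}

From now on, $F$ need not come from an action or satisfy a field equation. The identities of this section are linear, so they also hold for forms whose coefficients are distributions with values in a Hilbert space.

\subsection{Closed $\g$-valued $2$-forms}

Let $F$ be a closed $\g$-valued $2$-form with translation part $T^{a}$. As in the construction of the Levi-Civita connection, there is a unique antisymmetric $1$-form $N^{ab}$ with $-e_{b}\wedge N^{ab}=T^{a}$, and it depends algebraically on $T$. Thus
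\begin{equation}
\label{eq:split}
F=d(0,N)+(0,R).
\end{equation}
By \eqref{eq:d}, closedness of $(0,R)$ means $e_{b}\wedge R^{ab}=0$ and $d_{\omega}R^{ab}=0$. So $R^{ab}=\frac12R^{ab}{}_{cd}\,e^{c}\wedge e^{d}$ has the symmetries of the Riemann tensor and obeys the Bianchi identity. We write $\mathrm{Ric}^{a}{}_{b}=R^{ac}{}_{bc}$ and decompose
\begin{equation}
R^{ab}=C^{ab}+e^{a}\wedge S^{b}-e^{b}\wedge S^{a}.
\end{equation}
Here $C$ is the traceless (Weyl) part, and $S^{a}$ is the Schouten $1$-form, with $e_{a}\wedge S^{a}=0$. The maps from $F$ to $N$, $R$, $C$ and $S$ are real differential operators that commute with isometries.

\begin{lem}
\label{lem:weylfree}
There is a real linear differential operator $\mathsf{b}$ on $M$ such that $F=d(\mathsf{b}F)$ for every closed $F$ with $C=0$.
\end{lem}

\begin{proof}
Let $Z^{a}=d_{\omega}S^{a}$ and $z=\iota_{a}Z^{a}$. When $C=0$, the Bianchi identity reads $e^{a}\wedge Z^{b}=e^{b}\wedge Z^{a}$. One contraction gives $(n-3)Z^{b}+e^{b}\wedge z=0$, and a second gives $(2n-4)z=0$. Hence $d_{\omega}S^{a}=0$. Substitution in \eqref{eq:d} now shows
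\[
(0,R)=
\begin{cases}
d\bigl(-K^{-1}S^{a},\ 0\bigr), & K\ne0,\\[2pt]
d\bigl(-\tfrac12x^{2}S^{a},\ x^{a}S^{b}-x^{b}S^{a}\bigr), & K=0,
\end{cases}
\]
where $x^{a}$ are Cartesian coordinates. Combine this with \eqref{eq:split}.
\end{proof}

\subsection{The mass operator}

We use an invariant symmetric tensor $q=q^{IJ}\xi_{I}\otimes\xi_{J}$. For $K=0$, it is $\eta^{ab}\partial_{a}\otimes\partial_{b}$. For $K\ne0$, it is $\frac K2\,\xi_{AB}\otimes\xi^{AB}$, where $\xi_{AB}=X_{A}\partial_{B}-X_{B}\partial_{A}$ on the quadric $X\cdot X=1/K$. In both cases, for any $x\in M$,
\begin{equation}
\label{eq:q}
q=\eta^{ab}P_{a}\otimes P_{b}+(\text{products of two Killing vectors that vanish at }x).
\end{equation}
Here the Killing vectors $P_{a}$ form the orthonormal frame at $x$ and satisfy $\nabla P_{a}(x)=0$. On the adjoint representation, $q^{IJ}\ad_{I}\ad_{J}=-2(n-1)K$. For $K\neq 0$ this is the adjoint Casimir value of $\so(n+1)$, and for $K=0$ it holds because translations form an abelian ideal.

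Let $L_{I}$ be the Lie derivative of tensors along $\xi_{I}$, and define
\begin{equation}
\mathcal{M}=q^{IJ}L_{I}L_{J}+2(n-1)K.
\end{equation}
By \eqref{eq:q}, its principal part is $\Box$. On transverse traceless symmetric tensors it equals $\Box-2K$, so its eigenvalue there is the squared Fierz--Pauli mass.

\begin{lem}
\label{lem:homotopy}
On $\g$-valued forms, $\mathcal{M}=d\hh+\hh d$, where $\hh=q^{IJ}\iota_{\xi_{I}}(L_{J}+\ad_{J})$. The operator $\hh$ commutes with isometries. If $R$ has the symmetries of the Riemann tensor, then
\begin{equation}
\label{eq:hR}
\hh(0,R)=\bigl(-\mathrm{Ric}^{a}{}_{d}\,e^{d},\ \ \nabla^{c}R^{ab}{}_{cd}\,e^{d}\bigr).
\end{equation}
\end{lem}

\begin{proof}
In the fixed basis of $\g$ we have $L_{I}=\ell_{I}+\ad_{I}$, where $\ell_{I}=d\iota_{\xi_{I}}+\iota_{\xi_{I}}d$ acts on the component forms. The constant matrices $\ad_{I}$ commute with $d$ and with $\ell_{J}$. Since $q$ is symmetric,
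\[
q^{IJ}L_{I}L_{J}=q^{IJ}\ell_{I}(L_{J}+\ad_{J})+q^{IJ}\ad_{I}\ad_{J}=d\hh+\hh d-2(n-1)K.
\]
Invariance of $\hh$ follows from that of $q$. At a point $x$, equation \eqref{eq:q} gives $\hh=\iota^{c}(\nabla_{c}+\ad_{P_{c}})$. If a Killing vector has data $(0,w^{ab})$ at $x$, its bracket with $P_{c}$ has data $(w^{a}{}_{c},0)$. Thus the translation part of $\hh(0,R)$ is $\iota^{c}R^{a}{}_{c}=-\mathrm{Ric}^{a}{}_{d}e^{d}$, and its rotation part is $\iota^{c}\nabla_{c}R^{ab}$.
\end{proof}

\section{Goldstone theorem with arbitrary cosmological constant}
\label{sec:quantum}

\subsection{Quantum field theory on the background}

Let $G$ be the simply connected group with Lie algebra $\g$, acting on $M$. Given a point $o$ and a frame there, let $b$ be the Killing vector that vanishes at $o$ and generates boosts in the $(0,1)$ plane. Let $r$ be the isometry fixing $o$ with differential $\mathrm{diag}(-1,-1,1,\dots,1)$.

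The associated \emph{wedge} $W$ is the component of the region where $b$ is timelike that contains $\exp_{o}(se_{1})$ for small $s>0$. We take $b_{W}=b$ to be future directed in $W$, and put $r_{W}=r$. The opposite wedge $W'=rW$ has boost $-b$ and the same reflection. In de Sitter space, wedges are static patches.

We call two points \emph{spacelike separated} if they lie in opposite wedges. This is an open condition. It holds for the ends of a short spacelike geodesic. Two sets are spacelike separated if all pairs of their points are.

We make the following assumptions.

\begin{itemize}
\item[(A1)] $G$ has a strongly continuous unitary representation $U$ on a separable Hilbert space $\Hi$, with an invariant unit vector $\Omega$.

\item[(A2)] There are hermitian fields $F$ and $J$, where $F$ is a $\g$-valued $2$-form and $J$ is an $(n-2)$-form. For smooth compactly supported test forms, write $F(f)=\int f\wedge F$ and $J(\rho)=\int\rho\wedge J$. Then $f\mapsto F(f)\Omega$ and $\rho\mapsto J(\rho)\Omega$ are $\Hi$-valued distributions. The field $F$ is closed and covariant: $dF=0$ and $U(\gamma)F(f)\Omega=F(\gamma f)\Omega$.

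\item[(A3)] The vacuum has the Bisognano--Wichmann property. Explicitly, there are antiunitary involutions $\Theta_{W}=\Theta_{W'}$ with
\[
\Theta_{W}U(\gamma)\Theta_{W}=U(r_{W}\gamma r_{W}),\qquad \Theta_{W}F(f)\Omega=F(r_{W}f)\Omega\quad(f\text{ real}).
\]
Moreover, write $U(\exp tb_{W})=e^{itB_{W}}$. For real $f$ and $\rho$ supported in $W$, the vectors $F(f)\Omega$ and $J(\rho)\Omega$ lie in
\[
V_{W}=\{\psi\in\mathrm{dom}\,e^{-\pi B_{W}}:\ \Theta_{W}e^{-\pi B_{W}}\psi=\psi\}.
\]
\end{itemize}

Assumption (A3) is the Unruh effect together with PCT symmetry. In Minkowski space it follows from the Wightman axioms~\cite{BiWi}. It is the usual thermal property of the vacuum in de Sitter space~\cite{BEM1,BB} and in anti-de Sitter space~\cite{BEM2,BS}. We do not assume that $J$ is covariant. Whenever we need $dJ=0$, we say so.

The Casimir operator
\begin{equation}
\Msq=q^{IJ}dU(\xi_{I})\,dU(\xi_{J})+2(n-1)K
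\end{equation}
is essentially self-adjoint on smooth vectors~\cite{NS}. We use the same symbol for its closure. If $\Phi$ is a covariant tensor field, its smeared values on $\Omega$ are smooth vectors, and
\begin{equation}
\label{eq:MM}
\Msq\,\Phi\,\Omega=(\mathcal{M}\Phi)\,\Omega.
\end{equation}

Let $\Hi_{C}$ be the closed complex span of the vectors created from $\Omega$ by the Weyl part $C$ of $F$, and let $P_{C}$ be the projection onto it. The graviton space will be
\begin{equation}
\Hg=\Hi_{C}\cap\ker\Msq,
\end{equation}
with projection $\Pi$.

\subsection{The linking commutator}

The flux $F(f)$ depends only on $df$, whose support we regard as a thickened Wilson loop.

\begin{dfn}
A pair $(\rho,f)$ of real test forms is \emph{admissible} if, for each $x\in\supp df$, there is a real test $1$-form $\beta_{x}$ such that $\supp(\rho-d\beta_{x})$ is spacelike separated from $x$. Its \emph{linking commutator} is
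\begin{equation}
\kappa=-i\langle\Omega,[J(\rho),F(f)]\Omega\rangle=2\Imag\langle J(\rho)\Omega,F(f)\Omega\rangle.
\end{equation}
\end{dfn}

Admissibility says that the surface of $J$ can be moved off any one point of the loop while its boundary is held fixed. By compactness, we can then choose finitely many test functions $\chi_{i}$, with sum $1$ on $\supp df$, and $1$-forms $\beta_{i}$, such that $\supp\chi_{i}$ is spacelike separated from $\supp(\rho-d\beta_{i})$. We fix such a choice. For test forms $k$ supported in $\supp df$, we put
\begin{equation}
\label{eq:delta}
\|k\|_{F}=2\sum_{i}\|F(\chi_{i}k)\Omega\|,\qquad\text{and we set}\qquad \delta=\max_{i}\|J(d\beta_{i})\Omega\|.
\end{equation}
The number $\delta$ measures the smeared divergence $dJ$, and it vanishes if $J$ is conserved.

\begin{exm}[Linked surfaces]
\label{exm:link}
Let $\Sigma$ be a small convex ball in a totally geodesic spacelike hypersurface. Take a disc $\mathsf{D}$ and an $(n-2)$-dimensional ball $\mathsf{B}$ in $\Sigma$, with disjoint boundaries. Let $\rho$ be the Poincar\'e dual of $\mathsf{B}$, and let $f$ be the dual of $\mathsf{D}$ times an element $u\in\g^{*}$. Smooth both by convolution in one coordinate chart, which commutes with $d$.

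The ball $\mathsf{B}$ can be pushed off a neighborhood of any point of $\partial\mathsf{D}$, within $\Sigma$ and with $\partial\mathsf{B}$ fixed. Finitely many such deformations suffice. So $(\rho,f)$ is admissible when the smoothing is narrow enough.
\end{exm}

A non-zero $\kappa$ means that the generator $J(\rho)$ shifts the vacuum expectation value of the loop operator $F(f)$. This is our criterion for spontaneous breaking. Linearized gravity satisfies it for every $\Lambda$, as we now check. For $\Lambda=0$ the result is known~\cite{BCM1}, and a related linear-response derivation appears in~\cite{EGJY}.

\begin{prp}
\label{prp:link}
In the theory \eqref{eq:action}, with $J=J_{\xi}$ and $(\rho,f)$ as in Example~\ref{exm:link},
\[
\kappa=\pm\,u(\xi)\,\mathrm{Link}(\partial\mathsf{D},\partial\mathsf{B}).
\]
The sign depends only on orientation conventions.
\end{prp}

\begin{proof}
We work in a small causal diamond, so boundary conditions play no role. By the Peierls rule~\cite{Peierls},
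\[
\kappa=\int f\wedge(dA^{\rm ret}-dA^{\rm adv}),
\]
where $A^{\rm ret}$ and $A^{\rm adv}$ are the retarded and advanced solutions for the action $S+J_{\xi}(\rho)$. These exist because the added term is gauge invariant: eliminate $\varpi$ algebraically and use de Donder gauge~\cite{FH}.

Put $\tilde F=dA+\rho\,\xi$. The field equation is $d(\tilde F^{I}\wedge\tau_{IJ})=0$. Outside $\supp d\rho$ we therefore have $d\tilde F=0$ and $\tilde F^{I}\wedge\sigma_{IJ}=0$. There $\tilde F$ is a Weyl tensor obeying the Bianchi identity, and hence is divergence free. Lemma~\ref{lem:homotopy} gives $\mathcal{M}\tilde F=0$ outside $\supp d\rho$. Since $\mathcal{M}$ is a wave operator, $\tilde F^{\rm ret}$ is supported in the causal future of $\supp d\rho$, and $\tilde F^{\rm adv}$ in its causal past.

Push the interior of $\mathsf{D}$ slightly to the future or to the past of $\Sigma$. This gives discs $\mathsf{D}_{\pm}$ and test forms $f_{\pm}$ that differ from $f$ by exact forms. For narrow smoothing, $\tilde F^{\rm ret}$ vanishes on $\supp f_{-}$, and $\tilde F^{\rm adv}$ vanishes on $\supp f_{+}$. Thus
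\[
\kappa=\int f_{-}\wedge dA^{\rm ret}-\int f_{+}\wedge dA^{\rm adv}=\int(f_{+}-f_{-})\wedge\rho\,\xi .
\]
This is $\pm u(\xi)$ times the intersection number of the sphere $\mathsf{D}_{+}-\mathsf{D}_{-}$ with $\mathsf{B}$. The sphere crosses $\Sigma$ along $\partial\mathsf{D}$, so that number is the linking number, up to sign.
\end{proof}

\begin{exm}[The hypotheses can be met for every $\Lambda$]
For $n=4$, the Weyl tensor of the free Minkowski graviton is a conformally covariant Wightman field~\cite{Mack}, and it extends to the Einstein cylinder. De Sitter and anti-de Sitter space are conformal to open subsets of the cylinder, and their isometries act as conformal transformations. Each of their wedges lies in a conformal image of a Minkowski wedge with the same boost and reflection. The rescaled field therefore defines an $F=(0,C)$ that satisfies (A1)--(A3).

The components of $F$ belong to the conformally invariant twenty-dimensional space of Penrose's closed $2$-forms~\cite{Penrose}. The linking commutator is non-degenerate on this space~\cite{BCM1,EGJY}. So some conserved $J$ has $\kappa\ne0$.
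\end{exm}

\subsection{States that do not contribute}

We return to a general theory satisfying (A1)--(A3). Call a bounded operator \emph{invariant} if it commutes with $U(G)$ and with every $\Theta_{W}$.

The projection $P_{C}$ is invariant, because $U(G)$ and $\Theta_{W}$ preserve $\Hi_{C}$. Real bounded Borel functions of $\Msq$ are also invariant, because $q$ is real and is preserved by $G$ and by $r_{W}$. They commute with $P_{C}$. In particular, $\Pi$ is invariant.

\begin{lem}
\label{lem:local}
Let $(\rho,f)$ be admissible, let $T$ be invariant, and let $k$ be a real test form supported in $\supp df$. Then
\[
\bigl|2\Imag\langle J(\rho)\Omega,TF(k)\Omega\rangle\bigr|\le\delta\,\|T\|\,\|k\|_{F}.
\]
\end{lem}

\begin{proof}
Since $T$ commutes with $e^{itB_{W}}$ and $\Theta_{W}$, it preserves $V_{W}$. For $\psi\in V_{W}$ and $\psi'\in V_{W'}$, the relation $B_{W'}=-B_{W}$ gives
\[
\langle\psi',\psi\rangle=\langle e^{\pi B_{W}}\psi',e^{-\pi B_{W}}\psi\rangle=\langle\Theta_{W}\psi',\Theta_{W}\psi\rangle=\overline{\langle\psi',\psi\rangle}.
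\]
Thus $\langle J(\rho')\Omega,TF(k')\Omega\rangle$ is real when $\rho'$ and $k'$ are real and supported in opposite wedges. The products $W'\times W$ form an open cover of the set of spacelike separated pairs. Using fine partitions of unity, the same conclusion therefore holds whenever the two supports are spacelike separated.

Apply this to $\rho'=\rho-d\beta_{i}$ and $k'=\chi_{i}k$, and sum over $i$. We obtain
\[
\Imag\langle J(\rho)\Omega,TF(k)\Omega\rangle=\sum_{i}\Imag\langle J(d\beta_{i})\Omega,TF(\chi_{i}k)\Omega\rangle .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

So a vector created on the loop cannot contribute to $\kappa$ when $J$ is conserved, even after an invariant operator is applied to it. The next lemma shows that most of $F(f)\Omega$ is of this form.

\begin{lem}
\label{lem:loop}
For each real $f$ there are real test forms $k_{0},k_{1},k_{2}$, supported in $\supp df$, such that
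\begin{align}
F(f)\Omega&=R(f)\Omega+F(k_{0})\Omega,\label{eq:k0}\\
(1-P_{C})F(f)\Omega&=(1-P_{C})F(k_{1})\Omega,\label{eq:k1}\\
\Msq F(f)\Omega&=F(k_{2})\Omega.\label{eq:k2}
\end{align}
Here $R(f)=\int f\wedge(0,R)$, and we define $C(f)$ in the same way.
\end{lem}

\begin{proof}
If $\mathsf{a}$ is a real differential operator, integration by parts gives $\int f\wedge d(\mathsf{a}F)=F(k)$ with $k=\pm\mathsf{a}^{t}df$. This $k$ is real and is supported in $\supp df$.

For \eqref{eq:k0}, apply this observation to \eqref{eq:split}. For \eqref{eq:k1}, note that the distribution $(1-P_{C})F\Omega$ is closed and has zero Weyl part, so Lemma~\ref{lem:weylfree} applies. For \eqref{eq:k2}, use \eqref{eq:MM} and Lemma~\ref{lem:homotopy}, which give $\Msq F\Omega=d(\hh F)\Omega$.
\end{proof}

\subsection{Einstein equations for the remaining states}

A value of the quadratic Casimir operator does not determine the spin. It remains to show that $\Hg$ consists of gravitons. We first recall a Reeh--Schlieder property; compare~\cite{BB}.

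\begin{lem}
\label{lem:RS}
Let $\Phi$ be a tensor field obtained from $F$ by a differential operator that commutes with isometries, and let $\psi\in\Hi$. If the distribution $\langle\psi,\Phi\,\Omega\rangle$ vanishes on a non-empty open set, then it vanishes on $M$.
\end{lem}

\begin{proof}
Let $O$ be the largest open set on which it vanishes. Take a wedge $W$ and a test section $k$ supported in $O\cap W$. By (A3), the function $t\mapsto\langle\psi,e^{itB_{W}}\Phi(k)\Omega\rangle$ extends continuously to the strip $0\le\Imag t\le\pi$ and is holomorphic inside. It vanishes for small real $t$, and hence for all real $t$. So the flow of $b_{W}$ preserves $O\cap W$, and therefore also $W\setminus O$.

At any point $x$, the vectors $b_{W}(x)$ with $W\ni x$ span a non-zero Lorentz-invariant subspace, which must be $T_{x}M$. Choose $n$ of them that form a basis. Composing the corresponding flows for small times fills a neighborhood of $x$. It follows that $M\setminus O$ is open. Since $M$ is connected, $O=M$.
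\end{proof}

\begin{lem}
\label{lem:einstein}
We have $\Pi\,\mathrm{Ric}\,\Omega=0$. Consequently $\Pi R\,\Omega=\Pi C\,\Omega$.
\end{lem}

\begin{proof}
Consider the covariant $\g$-valued $1$-form
\[
Y=\Pi\,\hh(0,R)\,\Omega,
\]
which takes values in $\Hi_{C}$. By Lemma~\ref{lem:homotopy} and \eqref{eq:MM}, we have $dY=\Pi\Msq(0,R)\Omega=0$. We will show that $Y$ is orthogonal to $\Hi_{C}$. Then $Y=0$, and its translation part gives the claim by \eqref{eq:hR}.

The two-point function $\langle C(x)\Omega,Y(y)\rangle$ is a $G$-invariant distribution. Since $G$ acts transitively on $x$, it is determined by its restriction to $x=o$. This restriction is a well-defined distributional $1$-form $\theta(y)$ with values in $(\mathbb{W}\otimes\g)_{\mathbb{C}}$, where $\mathbb{W}$ is the space of Weyl tensors at $o$. It is closed, and it is invariant under the stabilizer algebra $\mathfrak{h}=\so(n-1,1)$.

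As $H^{1}(M)=0$, we can write $\theta=d\varphi$. For $\zeta\in\mathfrak{h}$, the variation $\zeta\cdot\varphi$ is constant, and $\zeta\mapsto\zeta\cdot\varphi$ is a $1$-cocycle of $\mathfrak{h}$ in a finite-dimensional module. The algebra $\mathfrak{h}$ is semisimple, so Whitehead's lemma applies. After subtracting a constant, we may therefore assume that $\varphi$ is $\mathfrak{h}$-invariant.

Consider the open set of points $\exp_{o}(s\nu)$, with $\nu$ a unit spacelike vector and $0<s<s_{0}$ for a small $s_{0}$. The Lorentz group acts transitively on the vectors $\nu$, with stabilizer algebra $\mathfrak{l}=\so(n-2,1)$. On this set, $\varphi$ is thus determined by a distribution in $s$ with values in the $\mathfrak{l}$-invariant part of $(\mathbb{W}\otimes\g)_{\mathbb{C}}$.

That invariant part is zero. Indeed, $\mathbb{W}_{\mathbb{C}}$ has highest weight $(2,2,0,\dots)$, or weights $(2,2)$ and $(2,-2)$ when $n=4$. By the interlacing rule for $\so(n)\downarrow\so(n-1)$, each of its $\mathfrak{l}$-constituents has a highest weight with first entry $2$. On the other hand, $\g\cong T_{o}M\oplus\Lambda^{2}T_{o}M$ as an $\mathfrak{h}$-module, and its $\mathfrak{l}$-constituents have first entry at most $1$. These two self-dual modules have no constituent in common.

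Hence $\langle C(x)\Omega,Y(y)\rangle$ vanishes on a non-empty open subset of $M\times M$. Apply Lemma~\ref{lem:RS} in $y$ to the field $\hh(0,R)$, moving $\Pi$ to the other vector. Then apply it in $x$ to the field $C$. The two-point function vanishes everywhere, as required.
\end{proof}

\subsection{The graviton and its mass}

We can now combine these results.

\begin{resultbox}
\begin{thm}[Goldstone theorem for the graviton]
\label{thm:main}
Assume (A1)--(A3), with $n\ge4$ and any $\Lambda$. Let $(\rho,f)$ be admissible, with linking commutator $\kappa$.
\begin{itemize}
\item[(a)] The states in $\Hg$ are massless gravitons. That is, each $\psi\in\Hg$ determines through
\[
dA_{\psi}=\langle\psi,(0,C)\Omega\rangle
\]
a distributional solution $A_{\psi}$ of the linearized Einstein equations, unique up to gauge. This map from $\Hg$ to solutions modulo gauge is antilinear, injective and $G$-equivariant.

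\item[(b)] If $dJ=0$, then
\begin{equation}
\label{eq:sumrule}
\kappa=2\Imag\langle J(\rho)\Omega,\ \Pi\,C(f)\Omega\rangle .
\end{equation}
In particular, $\kappa\ne0$ implies $\Hg\ne\{0\}$.

\item[(c)] Without assuming $dJ=0$, suppose that $\delta\|k_{1}\|_{F}<|\kappa|$, in the notation of \eqref{eq:delta} and Lemma~\ref{lem:loop}. Then the spectrum of $\Msq$ on $\Hi_{C}$ contains a point $m^{2}$ with
\begin{equation}
\label{eq:bound}
|m^{2}|\le\frac{\delta\,\|k_{2}\|_{F}}{|\kappa|-\delta\,\|k_{1}\|_{F}} .
\end{equation}
\end{itemize}
\end{thm}
\end{resultbox}

\begin{proof}
(a) By Lemma~\ref{lem:einstein}, $\langle\psi,(0,C)\Omega\rangle=\langle\psi,(0,R)\Omega\rangle$, so this form is closed. As $H^{1}(M)=H^{2}(M)=0$, it equals $dA_{\psi}$ for an $A_{\psi}$ that is unique up to an exact form. Its torsion and Ricci parts vanish, which are the field equations. If $A_{\psi}$ is pure gauge, then $\psi$ is orthogonal to $\Hi_{C}$, and so $\psi=0$. Equivariance follows from (A2).

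(b) and (c). For $\mu>0$, let $Q_{\mu}$ be the spectral projection of $\Msq$ on $[-\mu,\mu]$. Let $\vartheta_{\mu}(s)=1/s$ for $|s|>\mu$, and $\vartheta_{\mu}(s)=0$ otherwise. Equations \eqref{eq:k1} and \eqref{eq:k2} give
\[
F(f)\Omega=P_{C}Q_{\mu}F(f)\Omega+(1-P_{C})F(k_{1})\Omega+P_{C}\,\vartheta_{\mu}(\Msq)F(k_{2})\Omega .
\]
The operators in the last two terms are invariant, with norms at most $1$ and $1/\mu$. Lemma~\ref{lem:local} therefore yields
\begin{equation}
\label{eq:master}
\bigl|\kappa-2\Imag\langle J(\rho)\Omega,P_{C}Q_{\mu}F(f)\Omega\rangle\bigr|
\le\delta\Bigl(\|k_{1}\|_{F}+\frac{\|k_{2}\|_{F}}{\mu}\Bigr).
\end{equation}

If $dJ=0$, the right side is zero for every $\mu$. As $\mu\to0$, the projections $P_{C}Q_{\mu}$ converge strongly to $\Pi$. So $\kappa=2\Imag\langle J(\rho)\Omega,\Pi F(f)\Omega\rangle$. By \eqref{eq:k0} and Lemma~\ref{lem:einstein},
\[
\Pi F(f)\Omega=\Pi C(f)\Omega+\Pi F(k_{0})\Omega .
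\]
The last term does not contribute, by Lemma~\ref{lem:local}. This proves (b).

If $\mu$ exceeds the right side of \eqref{eq:bound}, then the right side of \eqref{eq:master} is less than $|\kappa|$. Hence $P_{C}Q_{\mu}\ne0$ for every such $\mu$. Since the spectrum is closed, (c) follows.
\end{proof}

Part (b) gives a true eigenvalue of $\Msq$, so a continuum of states reaching down to zero mass cannot reproduce $\kappa$. It also bounds from below the strength with which the Weyl tensor creates gravitons:
\begin{equation}
\|\Pi\,C(f)\Omega\|\ \|J(\rho)\Omega\|\ge\tfrac12|\kappa| .
\end{equation}

\paragraph{Massive and partially massless cases}
Suppose that $C$ creates only spin-$2$ particles of non-zero Fierz--Pauli mass. This includes the partially massless value $m^{2}=(n-2)K$ in de Sitter space. Then $\Pi=0$, and \eqref{eq:sumrule} shows that every conserved $J$ satisfying (A2) and (A3) has $\kappa=0$, however small the mass is.

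\paragraph{Anti-de Sitter case}
Here the conclusion can be stated in terms of conformal multiplets. We use the standard description of positive-energy unitary representations of $\so(n-1,2)$~\cite{Neeb,Minwalla}. They are direct integrals of irreducible lowest-weight representations. These are labeled by the lowest energy $\Delta$, in units of $\sqrt{|K|}$, and by an $\so(n-1)$ highest weight $\lambda$, and they have
\begin{equation}
\label{eq:cas}
\Msq=|K|\Bigl(\Delta(\Delta-n+1)+\sum_{i}\lambda_{i}(\lambda_{i}+n-1-2i)-2(n-1)\Bigr).
\end{equation}
Unitarity requires $\Delta\ge n-1$ for $\lambda=(2)$ and $\lambda=(2,1)$, and $\Delta\ge n-2$ for $\lambda=(2,2)$. For $n=5$ the second entry of $\lambda$ may have either sign, and the same bounds hold.

\begin{cor}
Let $\Lambda<0$, and assume in addition that the global energy is non-negative. Then $\Hg$ is a direct sum of representations with $\lambda=(2)$ and $\Delta=n-1$, the quantum numbers of a boundary stress tensor. If $dJ=0$ and $\kappa\ne0$, at least one such representation occurs.
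\end{cor}

\begin{proof}
Only countably many lowest-weight representations have $\Msq=0$, so $\Hg$ is a direct sum of them. Fix one summand, and let $o$ be the center of global coordinates. By covariance, $\psi\mapsto\langle\psi,C(o)\Omega\rangle$ is a continuous Lorentz-equivariant map from the smooth vectors of this summand to $\mathbb{W}_{\mathbb{C}}$. It is non-zero because the summand lies in $\Hi_{C}$.

The energy and the lowering operators span $(T_{o}M)_{\mathbb{C}}$. By the Poincar\'e--Birkhoff--Witt theorem, the Lorentz algebra at $o$ therefore generates every energy level from the lowest one. Finite sums of energy eigenvectors are dense among the smooth vectors, so the map is non-zero on the lowest level. Hence $\lambda$ occurs in $\mathbb{W}_{\mathbb{C}}$.

This leaves $\lambda=(2)$ and, for $n\ge5$, also $(2,1)$ and $(2,2)$. In the last two cases, \eqref{eq:cas} and the unitarity bounds give $\Msq\ge(n-4)|K|>0$. For $\lambda=(2)$, the condition $\Msq=0$ gives $\Delta=n-1$. The final assertion is Theorem~\ref{thm:main}(b).
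\end{proof}

\section{Conclusions and Discussions}

The cosmological constant does not break the $1$-form symmetry of linearized gravity. The shift symmetry is exact, and its linking commutator is independent of $\Lambda$. Conversely, we have proved that in any theory satisfying (A1)--(A3), a non-zero linking commutator with a conserved current requires states that obey the linearized Einstein equations. The graviton is in this sense a Nambu--Goldstone boson on every maximally symmetric spacetime of dimension at least four. When the symmetry is only approximate, the divergence of the current bounds a mass, as in \eqref{eq:bound}.

The theorem concerns quantum field theories on a fixed background with a local curvature operator. It does not assert that this symmetry survives in nonlinear general relativity. We have not shown that the gravitons decouple from other states, as happens for ordinary non-compact form symmetries in flat space~\cite{BCM2}. Nor do we claim that \eqref{eq:bound} is optimal.

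The homotopy in Lemma~\ref{lem:homotopy} uses only the fact that the Casimir operator acts as a scalar on $\g$, and Lemma~\ref{lem:local} is independent of the spin. These two steps apply equally to closed forms with values in other finite-dimensional representations with scalar Casimir operator. Analogues of Lemmas~\ref{lem:weylfree} and~\ref{lem:einstein} would then give Goldstone theorems for higher-spin and partially massless fields, which we leave open.

\end{document}
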